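\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sym}{Sym}

\title{Uniqueness of the gravitational bootstrap\\ in metric and metric-affine theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
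\maketitle

\begin{abstract}
Every generally covariant theory of gravity, metric or metric-affine, can be expanded so that the graviton couples order by order to the energy-momentum tensor. We prove the converse. We start from any local Poincar\'e-invariant linear theory in $D\geq3$ dimensions whose gauge symmetries are irreducible and include linearized diffeomorphisms. The tensor and spinor content and the number of derivatives are arbitrary. Suppose that a perturbative completion preserves the gauge symmetries, and that its cubic vertex couples the graviton to the energy-momentum tensor up to superpotentials and terms that vanish on shell. Then a local field redefinition makes the completion generally covariant to all orders, and the covariant action is unique up to covariant redefinitions. Nothing is assumed about the form or the algebra of the non-linear gauge transformations. For the Fierz-Pauli action, the parity-invariant solutions with second-order field equations are the Lovelock theories, up to redefinitions. We also show, using the Green-Schwarz coupling, that irreducibility cannot be dropped.
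\end{abstract}

\section{Introduction}

General Relativity (GR) can be read as the theory of a massless spin-2 field on Minkowski spacetime that is sourced by all energy and momentum, its own included. Gupta, Kraichnan and Feynman proposed to turn this reading into a derivation~\cite{Gupta,Kraichnan,Feynman}. One adds the energy-momentum tensor of the linear theory to its field equations, corrects the action accordingly, and repeats. Deser showed that in first-order variables this \emph{bootstrap} stops after one step and gives GR~\cite{Deser}.

Whether the outcome is forced has been disputed~\cite{Padmanabhan}. The energy-momentum tensor is fixed only up to superpotentials, and a new choice can be made at every order~\cite{CDM}. Butcher \emph{et al.}~\cite{Butcher} identified the non-minimal couplings that lead to GR. Delhom \emph{et al.}~\cite{Delhom} extended their method to metric-affine gravity. They showed that every diffeomorphism-invariant action, once expanded, couples the metric to the energy-momentum tensor, the torsion to the spin density and the nonmetricity to the dilation-shear current. These are existence results, since they start from the covariant action. Both \cite{Delhom} and the review~\cite{Status} point out that a proof of uniqueness is missing. It is also suggested in~\cite{Delhom} that Lovelock's theorem governs the admissible superpotentials of the Fierz-Pauli theory, and each Lovelock theory is indeed reached by some choice~\cite{Thesis}.

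A second line of work deforms the gauge symmetry. Wald~\cite{Wald} analysed a spin-2 field under the assumption that the deformed algebra closes off shell. Boulanger \emph{et al.}~\cite{BDGH} removed that assumption. Their all-orders theorem concerns Fierz-Pauli fields, possibly with scalar matter, and at most two derivatives. Without the derivative bound they determine the gauge algebra to first order. The closest result to ours is that of Barnich, Brandt and Henneaux~\cite{BBH}. They start from a covariant action whose only gauge symmetries are diffeomorphisms, local Lorentz and Yang-Mills transformations, and which obeys a normality condition. For a semisimple gauge group they prove that its consistent deformations leave the gauge transformations unchanged. Recent work treats a massive vector through quartic order~\cite{Marzo}, or reconstructs the first-order action from prescribed transformation laws~\cite{Brandt}.

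Here we prove uniqueness without specifying the linear theory. This is what metric-affine gravity calls for, because its linear theories form a large family, often with higher derivatives, ghosts or additional gauge symmetries. We need no bound on derivatives, no normality or positivity condition, and no covariant theory to start from. The additional gauge symmetries may be of any irreducible type. We show that the first step of the bootstrap, together with preservation of the gauge symmetries, implies all the later steps and general covariance. We then classify the solutions, establish the link with Lovelock's theorem in every dimension $D\geq3$, and show that the conclusion fails for reducible gauge symmetries.

We use the standard antifield formalism~\cite{BBH,Report}. The new ingredient is to let the gauge parameter enter only through $\partial_{(\mu}\xi_{\nu)}$. The obstructions then vanish by a count of projective dimensions, so the gauge-invariant characteristic cohomology, on which \cite{BDGH,BBH} rely, never has to be computed.

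Section~\ref{sec:coupling} formulates the self-coupling problem, and Section~\ref{sec:main} states and proves the main theorems. Section~\ref{sec:lovelock} applies them to the Fierz-Pauli action and Section~\ref{sec:mag} to torsion and nonmetricity. Section~\ref{sec:reducible} contains the counterexample, and Section~\ref{sec:conclusions} our conclusions. The algebraic lemmas are proved in Appendices~\ref{app:irr} and~\ref{app:hom}.

\paragraph*{Notation and conventions.}
Spacetime is Minkowski space of dimension $D\geq3$, and boundary terms are dropped. The fields are $Q^I=(h_{\mu\nu},\Phi^A)$, where $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and $\Phi^A$ is any finite collection of tensors and spinors. It may include the contorsion $K_{\mu\nu\rho}$ and the disformation $L_{\mu\nu\rho}$ of an independent connection. Signs due to anticommuting fields are understood.

The \emph{order} of a term is its number of fields. A \emph{local} expression is a formal series which, at each order, is a polynomial in the fields and finitely many of their derivatives, with constant coefficients. Actions are local, invariant under the connected Poincar\'e group, and of the form $S=S^{(2)}+S^{(3)}+\dots$. We call $S$ a \emph{completion} of $S^{(2)}$ and write $E_I=\delta S/\delta Q^I$. A \emph{redefinition} is a local Poincar\'e-covariant map $Q\mapsto Q+O(Q^2)$. Such maps are invertible. An infinitesimal transformation $V$ acts as a derivation, with $VS=\int V^IE_I$.

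At each order, a local expression lies in a finite-dimensional representation of the Lorentz algebra, which is semisimple. By projecting onto invariants, any solution of a Lorentz-invariant linear problem can therefore be replaced by a Lorentz-invariant one. We always make this choice.

\section{Coupling gravity: Sources and gauge symmetries}
\label{sec:coupling}

\subsection{Coupling to the energy-momentum tensor}
\label{sec:source}

We assume throughout that $S^{(2)}$ is invariant under linearized diffeomorphisms,
\begin{equation}
\gamma_\xi h_{\mu\nu}=2\partial_{(\mu}\xi_{\nu)},\qquad \gamma_\xi\Phi^A=0 .
\end{equation}
Full diffeomorphisms act by $\LL_\xi h=\mathcal{L}_\xi(\eta+h)$ and $\LL_\xi\Phi=\mathcal{L}_\xi\Phi$. Spinors are referred to the symmetric vielbein, and their $\mathcal{L}_\xi$ includes the Lorentz rotation that keeps it symmetric~\cite{OP}. Thus
\begin{equation}
\LL_\xi=\gamma_\xi+\LL^{(1)}_\xi+O(Q^2),\qquad [\LL_\xi,\LL_\zeta]=\LL_{\{\xi,\zeta\}},
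\label{eq:L}
\end{equation}
where $\{\xi,\zeta\}$ is minus the Lie bracket. Let $\cK$ be the Poincar\'e algebra of Killing vectors of $\eta$. For $\kappa\in\cK$, $\LL_\kappa=\LL^{(1)}_\kappa$ is the usual linear Poincar\'e transformation. An action is \emph{generally covariant} if $\LL_\xi S=0$ for all $\xi$.

We call a symmetric local tensor $T^{\mu\nu}=O(Q^2)$ an \emph{energy-momentum tensor} of $S$ if
\begin{equation}
\int T^{\mu\nu}\,\gamma_\xi h_{\mu\nu}=-\LL^{(1)}_\xi S\qquad\text{for all }\xi .
\label{eq:T}
\end{equation}
If $S$ is extended covariantly to a background metric $\bar g$, with any non-minimal couplings, then the Hilbert tensor $\delta S/\delta\bar g_{\mu\nu}$ at $\bar g=\eta$ satisfies~\eqref{eq:T}. The other solutions differ from it by arbitrary identically conserved symmetric tensors. So \eqref{eq:T} leaves every superpotential free at every order.

Terms that vanish on shell are a second ambiguity in a conserved current. Allowing for both, the \emph{self-coupling condition} is
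\begin{equation}
\frac{\delta S}{\delta h_{\mu\nu}}=\frac{\delta S^{(2)}}{\delta h_{\mu\nu}}+T^{\mu\nu}+W^{\mu\nu I}E_I ,
\label{eq:SC}
\end{equation}
where $T$ is any energy-momentum tensor of $S$ and $W=O(Q)$ is any local differential operator. The recursion of~\cite{Butcher,Delhom} has $W=0$. The quadratic part of~\eqref{eq:SC} is the \emph{first step} of the bootstrap,
\begin{equation}
\frac{\delta S^{(3)}}{\delta h_{\mu\nu}}=T^{(2)\mu\nu}+W^{(1)\mu\nu I}E^{(1)}_I ,
\label{eq:first}
\end{equation}
with $T^{(2)}$ any energy-momentum tensor of $S^{(2)}$.

Condition~\eqref{eq:SC} can be restated as a symmetry. The identity
\begin{equation}
2\partial_\mu\partial_\nu\xi_\rho=\gamma_\xi(\partial_\mu h_{\nu\rho}+\partial_\nu h_{\mu\rho}-\partial_\rho h_{\mu\nu})
\label{eq:christoffel}
\end{equation}
shows that an expression linear in $\xi$ vanishes on $\cK$ if and only if it contains $\xi$ only through $\gamma_\xi h$ and its derivatives. Contracting~\eqref{eq:SC} with $\gamma_\xi h$, we find that $S$ is invariant under
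\begin{equation}
\Delta_\xi=\gamma_\xi+\LL^{(1)}_\xi-W^\dagger\gamma_\xi h ,
\label{eq:DeltaW}
\end{equation}
where $W^\dagger$ is the formal adjoint. Conversely, any gauge symmetry $\Delta_\xi=\gamma_\xi+O(Q)$ that equals $\LL_\xi$ on $\cK$ has the form~\eqref{eq:DeltaW}, and the tensor $T$ defined by~\eqref{eq:SC} then satisfies~\eqref{eq:T}. Hence \emph{$S$ satisfies \eqref{eq:SC} if and only if it has such a gauge symmetry}.

For tensor fields and $W=0$, Eq.~\eqref{eq:DeltaW} is already a diffeomorphism. This is in essence Kraichnan's argument~\cite{Kraichnan}. The difficulty lies in $W$, which is non-linear, has any number of derivatives, and need not give a closed algebra.

\subsection{Gauge symmetries of the linear theory}

Write the linear equations as $E^{(1)}=\cD(\partial)Q$, a matrix equation over the ring $\cR=\RR[\partial_0,\dots,\partial_{D-1}]$. Linear gauge symmetries are the elements of the $\cR$-module $\ker\cD$. We call $S^{(2)}$ \emph{irreducible} if $\ker\cD$ has a basis formed by the columns of a Lorentz-covariant matrix $G(\partial)$. This is the usual requirement that there be a complete set of gauge generators with no relations among them. Appendix~\ref{app:irr} proves the following test.

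\begin{lemma}\label{lem:irr}
Let $G$ be Lorentz covariant with $\cD G=0$. Its columns are a basis of $\ker\cD$ if and only if $G(p)$ is injective for every complex $p\neq0$ and its image is $\ker\cD(p)$ for generic $p$.
\end{lemma}

The generators of linearized diffeomorphisms, alone or with Weyl transformations, are injective for $p\neq0$. So are the Maxwell, Rarita-Schwinger, Fronsdal and projective generators. That of a massless 2-form is not.

We call a completion $S$ \emph{consistent} if $\delta Q=G(\partial)\epsilon$ extends to a local gauge symmetry $G(\partial)\epsilon+O(Q)$ of $S$. In other words, the interactions destroy no gauge symmetry. Nothing else is required of the extension.

\section{Bootstrapping and general covariance}
\label{sec:main}

\subsection{The solutions of the self-coupling problem}

\begin{theorem}\label{thm:main}
Let $S^{(2)}$ be irreducible and let $S$ be a consistent completion. The following are equivalent:
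\begin{enumerate}
\item[(a)] $S$ satisfies the first step~\eqref{eq:first};
\item[(b)] $S$ satisfies the self-coupling condition~\eqref{eq:SC} to all orders;
\item[(c)] a redefinition makes $S$ generally covariant.
\end{enumerate}
If linearized diffeomorphisms are the only gauge symmetries of $S^{(2)}$, then (b) and (c) are equivalent for every completion, with no assumption of consistency.
\end{theorem}

Call a redefinition \emph{covariant} if it commutes with every $\LL_\xi$.

\begin{theorem}\label{thm:unique}
Let $S$ and $S'$ be consistent, generally covariant completions of an irreducible $S^{(2)}$. If they are related by a redefinition, they are related by a covariant one.
\end{theorem}

Together these give a bijection. Consistent solutions of the bootstrap, modulo redefinitions, correspond to consistent generally covariant completions, modulo covariant redefinitions.

Most implications in Theorem~\ref{thm:main} follow from Section~\ref{sec:source}. Taking the quadratic part of~\eqref{eq:SC} gives (b)$\Rightarrow$(a). If (c) holds, transporting $\LL_\xi$ through the redefinition gives a gauge symmetry of $S$. It equals $\LL_\xi$ on $\cK$, because redefinitions are Poincar\'e covariant, and so (b) holds. In the absence of other gauge symmetries, \eqref{eq:DeltaW} shows that (b) implies consistency. It remains to prove (a)$\Rightarrow$(c).

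\subsection{Antifields and Killing vectors}

Introduce an antifield $Q^*_I$ of antifield number 1 for each field, and an antifield $C^*_\alpha$ of antifield number 2 for each column of $G$. The Koszul-Tate differential $\delta_S$ annihilates $Q$, sends $Q^*_I$ to $E_I$, and sends $C^*_\alpha$ to the corresponding Noether identity of $S$ with $Q^*$ in place of $E$. Consistency gives $\delta_S^2=0$. We count fields and antifields by the \emph{degree} $d$. Then $\delta_S$ is the differential $\delta_0$ of $S^{(2)}$ plus terms that raise the degree.

Let $\cA^d_k$ be the space of local functions of degree $d$ and antifield number $k$. For an $\cR$-module $N$, define the space of functionals with coefficients in $N$,
\begin{equation}
\cF^d_k[N]=(\cA^d_k\otimes N)/\text{total derivatives}.
\end{equation}
Tensor products are over $\RR$, and $\partial_\mu$ acts on them by the Leibniz rule. We write $H^d_k[N]$ for the homology of $\delta_0$ on these spaces. The modules we need form the exact sequence
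\begin{equation}
0\longrightarrow\cX\longrightarrow\cC\longrightarrow\cK^*\longrightarrow0 .
\label{eq:seq}
\end{equation}
Here $\cC$ is the free module spanned by $\xi_\mu$ and its derivatives, and $\cX$ is spanned by $\partial_{(\mu}\xi_{\nu)}$ and its derivatives. By~\eqref{eq:christoffel}, the quotient has the basis $\xi_\mu$, $\partial_{[\mu}\xi_{\nu]}$ and is the dual of $\cK$. Passing to the quotient means restricting to Killing vectors, which we denote by $|_\cK$.

Coefficients in $\wedge^r\cC$ describe expressions antisymmetric in $r$ gauge parameters, or equivalently of degree $r$ in an anticommuting ghost $\xi$. With this ghost, $\gamma$ becomes a differential that annihilates the antifields and anticommutes with $\delta_0$. It maps $\cF^d_k[\wedge^r\cX]$ to $\cF^{d-1}_k[\wedge^{r+1}\cX]$.

Integration by parts identifies a transformation $V$ of order $m$ with the element $\int Q^*_IV^I$ of $\cF_1^{m+1}$, and then $\delta_SV=VS$. In particular, $\delta_Sb$ is a symmetry of $S$ for every $b\in\cF_2$. It is a gauge transformation with field-dependent parameters plus an on-shell trivial symmetry.

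The next two lemmas are proved in Appendix~\ref{app:hom}. Both assume that $S^{(2)}$ is irreducible.

\begin{lemma}\label{lem:vanish}
Let $d\geq1$.
\begin{enumerate}
\item[(i)] $N\mapsto\cF^d_k[N]$ preserves exact sequences, for all $k\geq0$.
\item[(ii)] $H^d_k[\wedge^r\cC]=0$ for $k\geq1$ and $r\geq1$.
\item[(iii)] $H^d_k[\wedge^r\cX]=0$ for $k\geq1$ and $r\geq2$.
\item[(iv)] If $d\geq2$, then $H^d_2[N]=0$ for every module $N$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:rigid}
Let $k,r\geq1$. If $a\in\cF^d_k[\wedge^r\cX]$ satisfies $\delta_0\gamma a=0$, then $a=\gamma b+\delta_0c$ for some $b\in\cF_k^{d+1}[\wedge^{r-1}\cX]$ and $c\in\cF^d_{k+1}[\wedge^r\cX]$.
\end{lemma}

\subsection{Removing the non-covariant terms}
\label{sec:proof}

Since $\gamma_\xi$ factors through $G$, a consistent action has a Poincar\'e-covariant gauge symmetry
\begin{equation}
\Delta_\xi=\LL_\xi+\rho(\xi),\qquad \rho=\rho_m+O(Q^{m+1}),
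\label{eq:rho}
\end{equation}
where $\rho_m$ has order $m$ and initially $m=1$. We show that $\rho_m$ can always be removed.

\begin{proposition}\label{prop:step}
Let $S$ be a consistent completion of an irreducible $S^{(2)}$, invariant under~\eqref{eq:rho}. If $m=1$, assume also~\eqref{eq:first}. Then
\begin{equation}
\rho_m(\xi)=\gamma_\xi F+\delta_0b(\xi)
\label{eq:step}
\end{equation}
for some local $F^I(Q)$ of order $m+1$ and some $b\in\cF_2^{m+1}[\cC]$.
\end{proposition}

\begin{proof}
By~\eqref{eq:L}, the failure of the transformations to close is
\begin{align}
\sigma(\xi,\zeta)&:=[\Delta_\xi,\Delta_\zeta]-\Delta_{\{\xi,\zeta\}}\nonumber\\
&=[\LL_\xi,\rho(\zeta)]-[\LL_\zeta,\rho(\xi)]+[\rho(\xi),\rho(\zeta)]-\rho(\{\xi,\zeta\}).
\label{eq:sigma}
\end{align}
This is a symmetry of $S$, so $\delta_S\sigma=0$. It starts at order $m-1$ with $\gamma_\xi\rho_m(\zeta)-\gamma_\zeta\rho_m(\xi)$. Hence
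\begin{equation}
\delta_0\gamma\rho_m=0\qquad\text{in }\cF^m_0[\wedge^2\cC].
\label{eq:closed}
\end{equation}
We claim that there is a $b_1\in\cF_2^{m+1}[\cC]$ such that
\begin{equation}
a:=\rho_m-\delta_0b_1\ \in\ \cF_1^{m+1}[\cX].
\label{eq:claim}
\end{equation}
Given this, \eqref{eq:closed} implies $\delta_0\gamma a=0$. By Lemma~\ref{lem:vanish}(i), this equation also holds in $\cF_0^m[\wedge^2\cX]$. Lemma~\ref{lem:rigid} with $k=r=1$ then gives~\eqref{eq:step}. It remains to prove~\eqref{eq:claim}.

\medskip\noindent\emph{The case $m=1$.}
The quadratic part of $\Delta_\xi S=0$ is
\[
\gamma_\xi S^{(3)}+\big(\LL^{(1)}_\xi+\rho_1(\xi)\big)S^{(2)}=0 .
\]
Contracting~\eqref{eq:first} with $\gamma_\xi h$ gives the same equation with $-W^{(1)\dagger}\gamma_\xi h$ in place of $\rho_1$. So $\rho_1+W^{(1)\dagger}\gamma_\xi h$ is $\delta_0$-closed, and it equals some $\delta_0b_1$ by Lemma~\ref{lem:vanish}(ii). This proves~\eqref{eq:claim}.

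\medskip\noindent\emph{The case $m\geq2$.}
The lowest term of a $\delta_S$-closed element is $\delta_0$-closed. Applying Lemma~\ref{lem:vanish}(ii) degree by degree, we obtain $\sigma=\delta_Su$, where $u$ has coefficients in $\wedge^2\cC$ and starts at degree $m$.

We now restrict to Killing vectors. Poincar\'e covariance means that $[\LL_\kappa,\rho(\zeta)]=\rho(\{\kappa,\zeta\})$ for $\kappa\in\cK$. Therefore \eqref{eq:sigma} becomes
\begin{equation}
\sigma(\kappa,\kappa')=\rho(\{\kappa,\kappa'\})+[\rho(\kappa),\rho(\kappa')] .
\end{equation}
The last term has order at least $2m-1>m$. So $\sigma|_\cK$ starts at degree $m+1$ with $\beta\rho_m|_\cK$, where $\beta:\cK^*\to\wedge^2\cK^*$ is the dual of the bracket. The map $\beta$ is $\cR$-linear, because $\partial_\mu$ is a derivation of the bracket. It is injective, because the Poincar\'e algebra is spanned by commutators for $D\geq3$.

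Since $\sigma|_\cK$ has no term of degree $m$, the degree-$m$ part of $u|_\cK$ is $\delta_0$-closed. As $m\geq2$, Lemma~\ref{lem:vanish}(iv) shows that it equals some $\delta_0c$. Replacing $u|_\cK$ by $u|_\cK-\delta_Sc$ removes it. The equation $\sigma|_\cK=\delta_Su|_\cK$ in degree $m+1$ now reads
\begin{equation}
\beta\rho_m|_\cK=\delta_0u',\qquad u'\in\cF_2^{m+1}[\wedge^2\cK^*].
\end{equation}
The image of $u'$ in $\cF_2^{m+1}[\operatorname{coker}\beta]$ is closed, hence exact by Lemma~\ref{lem:vanish}(iv). By Lemma~\ref{lem:vanish}(i) we can therefore write $u'=\beta u''+\delta_0c'$ and cancel $\beta$, which gives $\rho_m|_\cK=\delta_0u''$. Choose $b_1$ with $b_1|_\cK=u''$. Then $(\rho_m-\delta_0b_1)|_\cK=0$, and \eqref{eq:claim} follows from~\eqref{eq:seq} and Lemma~\ref{lem:vanish}(i).
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(c)]
Take $F$ and $b$ from Proposition~\ref{prop:step}. Replace $\Delta_\xi$ by $\Delta_\xi-\delta_Sb(\xi)$, which is again a gauge symmetry of $S$ and has $\rho_m=\gamma_\xi F$. In the variables $Q'=Q-F(Q)$,
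\begin{equation}
\Delta_\xi Q'=(\LL_\xi Q)\big|_{Q\to Q'}+\gamma_\xi F-\gamma_\xi F+O(Q^{m+1}).
\end{equation}
The redefined action thus has a gauge symmetry~\eqref{eq:rho} with $m$ replaced by $m+1$. It has the same quadratic part and is still consistent, so we can iterate. Hypothesis (a) is used only at $m=1$.

The $m$-th redefinition differs from the identity at order $m+1$, so the composition converges order by order. After $m$ steps, $\LL_\xi S=-\rho(\xi)S=O(Q^{m+2})$. The limiting action is therefore generally covariant.
\end{proof}

\subsection{The remaining freedom}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $S'=S\circ\Psi$ with $\Psi(Q)=Q+F(Q)+O(Q^{m+2})$, where $F$ has order $m+1\geq2$. The difference $S'-S$ is generally covariant and starts with $FS^{(2)}=\delta_0F$. Hence $\delta_0\gamma F=0$, and by Lemma~\ref{lem:vanish}(i) this holds in $\cF_0^{m+1}[\cX]$.

The sequence~\eqref{eq:seq} gives an exact sequence
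\[
H_2^{m+1}[\cK^*]\longrightarrow H_1^{m+1}[\cX]\longrightarrow H_1^{m+1}[\cC],
\]
whose ends vanish by Lemma~\ref{lem:vanish}. So $\gamma F=\delta_0b$ with $b\in\cF_2^{m+1}[\cX]$. Then $\delta_0\gamma b=0$, and Lemma~\ref{lem:rigid} gives $b=\gamma c+\delta_0c'$. It follows that $F_0=F+\delta_0c$ is $\gamma$-invariant. Thus $F_0$ is a polynomial in the linearized curvature, the fields $\Phi$ and their derivatives.

Using the full curvature and covariant derivatives instead, we obtain a transformation $\hat F_0=F_0+O(Q^{m+2})$ that commutes with $\LL_\xi$. Its formal flow $V=\exp\hat F_0$ is a covariant redefinition, while $U=\exp(\delta_Sc)$ leaves $S$ invariant. Therefore
\begin{equation}
S'\circ V^{-1}=S\circ\Psi_1,\qquad \Psi_1=U\circ\Psi\circ V^{-1}=\mathrm{id}+O(Q^{m+2}).
\end{equation}
We repeat the argument with $S'\circ V^{-1}$ and $\Psi_1$. The product of the covariant redefinitions converges order by order and takes $S'$ to $S$.
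\end{proof}

\section{Bootstrapping the Fierz-Pauli action}
\label{sec:lovelock}

Lovelock's theorem~\cite{Lovelock,Navarro} states that a symmetric, divergence-free tensor built naturally from a metric and its first two derivatives is a linear combination of the metric and the Euler-Lagrange tensors of
\begin{equation}
I_j=\int\sqrt{-g}\;\delta^{\mu_1\nu_1\dots\mu_j\nu_j}_{\alpha_1\beta_1\dots\alpha_j\beta_j}\,
\mathring R_{\mu_1\nu_1}{}^{\alpha_1\beta_1}\cdots\mathring R_{\mu_j\nu_j}{}^{\alpha_j\beta_j},\qquad 1\leq j<D/2,
\end{equation}
where $\mathring R$ is the Levi-Civita curvature. We can now replace its hypothesis of covariance by self-coupling.

\begin{corollary}\label{cor:lovelock}
Let $h$ be the only field and $S^{(2)}$ a non-zero multiple of the Fierz-Pauli action. Let $S$ be invariant under the full Lorentz group, and let each $S^{(n)}$ contain at most $2n-2$ derivatives. Suppose that $S$ satisfies~\eqref{eq:SC}, or that it is consistent and satisfies~\eqref{eq:first}. Then a redefinition takes $S$ to $\sum_{1\leq j<D/2}c_jI_j$, with $c_1\neq0$.
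\end{corollary}

The derivative bound holds whenever the field equations are of second order. Indeed, $\delta S^{(n)}/\delta h$ then has $n-1$ fields with at most two derivatives each, and $nS^{(n)}=\int h\,\delta S^{(n)}/\delta h$. In particular, every Lovelock action with $c_1\neq0$ satisfies the hypotheses.

\begin{proof}
The only gauge symmetries of $S^{(2)}$ are linearized diffeomorphisms, so Theorem~\ref{thm:main} applies. We check that its proof can be made to respect the bound. Assign the weights
\[
w(\partial)=1,\quad w(h)=-2,\quad w(\xi)=-3,\quad w(h^*)=0,\quad w(C^*)=1 .
\]
Then $\gamma$ and $\delta_0$ preserve $w$. The bound says that $S$ has weight at most $-2$, so that $E$ has weight at most $0$. Also, $\LL_\xi h$ has weight at most $-2$.

We may assume the same of $\Delta_\xi h$. At the first order where it has a part of higher weight, $\Delta_\xi S=0$ implies that this part annihilates $S^{(2)}$. By Lemma~\ref{lem:vanish}(ii) it equals some $\delta_0b$, so we subtract $\delta_Sb$ and continue to the next order. The differential $\delta_S$ built from the resulting $\Delta_\xi$ does not raise weights.

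Equation~\eqref{eq:step} is homogeneous in $w$, so $F$ and $b$ can be taken of weight at most $-2$. They can also be averaged over reflections. Each step of Section~\ref{sec:proof} then preserves the bounds and the full Lorentz invariance. We arrive at a covariant action whose field equations $E$ have weight at most $0$.

Evaluate $E$ at the origin of normal coordinates, where $h=\partial h=0$. The remaining variables $\partial^lh$ have weight $l-2\geq0$, so only second derivatives can occur. There, $E/\sqrt{-g}$ agrees with a formal series in the Riemann tensor. The two agree in general: otherwise the lowest-order term of their difference would be $\gamma$-invariant and would vanish in linearized normal coordinates, which is impossible. Terms with different powers of the curvature have different numbers of derivatives, so each is separately divergence-free. Lovelock's theorem applies to each of them. There is no cosmological term because $S$ starts at second order, and $S^{(2)}$ fixes $c_1$.
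\end{proof}

This makes precise the connection suggested in~\cite{Delhom}. In the covariant variables one can take $W=0$, and the source at order $n$ is then $\delta S^{(n+1)}/\delta h$. The infinitely many superpotentials are thus fixed by the finitely many constants $c_j$. In $D=4$ the only solution is GR, with the sources found in~\cite{Butcher}. Without the derivative bound there are more solutions, such as GR with curvature-cubed corrections. By Theorem~\ref{thm:main}, all of them are covariant in suitable variables.

\section{Bootstrapping torsion and nonmetricity}
\label{sec:mag}

Let $\Phi$ include $K$ and $L$, and let $S$ satisfy the conditions of Theorem~\ref{thm:main}. After the redefinition, $S$ is a diffeomorphism-invariant functional of the metric, the connection $\Gamma=\mathring\Gamma+K+L$ and the matter fields. If there are spinors, we extend it to an arbitrary vielbein by local Lorentz invariance.

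We can then expand $S$ around an arbitrary formal background, $Q=\bar Q+q$. It is proved in~\cite{Delhom} that the terms $S^{(n)}[\bar Q,q]$ of such an expansion obey
\begin{equation}
\frac{\delta S^{(n)}[\bar Q,q]}{\delta q^I}=\frac{\delta S^{(n-1)}[\bar Q,q]}{\delta\bar Q^I}.
\end{equation}
For $K$ and $L$, the right-hand sides are the spin density and the dilation-shear current of the Hilbert prescription. We imposed no condition on the sources of these fields, yet they bootstrap at every order. The absence of a Noether definition of the dilation-shear current, noted in~\cite{Delhom}, is therefore no obstacle to uniqueness.

\paragraph*{Example: Quadratic metric-affine gravity.}
Write $k=K+L$. Give $h$ dimension $0$, and give $k$ and $\partial$ dimension $1$. Consider
\begin{equation}
S^{(2)}=S_{\rm FP}[h]+\int k\cdot\mathsf{M}\cdot k+\dots,
\label{eq:mag}
\end{equation}
where $\mathsf M$ is non-degenerate and the dots are any $\gamma$-invariant terms of higher dimension. This is the linearization of any Lagrangian made of the curvature scalar and of squares of torsion, nonmetricity and curvature, provided that the Fierz-Pauli term is present and the mass matrix is non-degenerate.

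Rescale $p\to tp$ and $k\to tk$, and divide by $t^2$. As $t\to0$, the kinetic matrix tends to that of the first two terms in~\eqref{eq:mag}, whose kernel at generic $p$ has dimension $D$. The rank at small $t$ cannot be lower than its limit. By Lemma~\ref{lem:irr}, linearized diffeomorphisms are the only gauge symmetries. Hence every solution of~\eqref{eq:SC} with this linear limit is a covariant metric-affine theory in suitable variables, whatever its spectrum and whatever superpotentials were chosen.

If $S^{(2)}$ is projectively invariant and $\mathsf M$ degenerates only along the projective directions, the same argument shows that it is irreducible. The conclusion then holds for all consistent completions.

\section{Reducible gauge symmetries}
\label{sec:reducible}

Let $D\geq4$ and let $B$ be a 2-form. Consider the Green-Schwarz coupling~\cite{GS}
\begin{equation}
S=\int\sqrt{-g}\,\Big(\mathring R-\tfrac1{12}H_{\mu\nu\rho}H^{\mu\nu\rho}\Big),\qquad
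H=\dd B+\alpha\tr\Big(\mathring\Gamma\wedge\dd\mathring\Gamma+\tfrac23\mathring\Gamma\wedge\mathring\Gamma\wedge\mathring\Gamma\Big),
\label{eq:GS}
\end{equation}
with $\alpha\neq0$. One may regard $H$ as a totally antisymmetric torsion. The gauge symmetry $B\to B+\dd\lambda$ is reducible.

\begin{proposition}
The action~\eqref{eq:GS} preserves all the gauge symmetries of its quadratic part and satisfies~\eqref{eq:SC}. No redefinition makes it generally covariant with $B$ a tensor.
\end{proposition}

\begin{proof}
Put $v^\mu{}_\nu=\partial_\nu\xi^\mu$. The Chern-Simons form changes under a diffeomorphism by its Lie derivative plus $\tr(\dd v\wedge\dd\mathring\Gamma)$. So $S$ is invariant under
\begin{equation}
\Delta_\xi g=\mathcal L_\xi g,\qquad \Delta_\xi B=\mathcal L_\xi B+\alpha\tr(\dd v\wedge\mathring\Gamma),
\end{equation}
and also under $B\to B+\dd\lambda$. Since $\dd v=0$ on $\cK$, Section~\ref{sec:source} gives~\eqref{eq:SC}.

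Suppose that a redefinition makes $S$ covariant. Then $S$ is also invariant under $\LL_\xi+\gamma_\xi F+O(Q^2)$ for some quadratic $F$. The first-order part of the difference between the two symmetries annihilates $S^{(2)}$ for all $\xi$. By Lemma~\ref{lem:vanish}(ii), whose proof does not use irreducibility, it is a linear gauge transformation with field-dependent parameters on the linear shell. Denote equality on that shell by $\approx$ and the linearized connection by $\Gamma_1$. The $B$ component reads
\[
\alpha\tr(\dd v\wedge\Gamma_1)-\gamma_\xi F_B\approx\dd\lambda .
\]
Applying $\dd$ and using $\gamma_\xi\Gamma_1=\dd v$, we obtain
\begin{equation}
\gamma_\xi J\approx0,\qquad J=\alpha\tr(\Gamma_1\wedge\dd\Gamma_1)+\dd F_B .
\end{equation}
The linear equations are decoupled and homogeneous in derivatives. We may therefore set $B=0$ and keep only the part $J_3$ of $J$ with three derivatives. Each term of $J_3$ is quadratic in $h$, so it has a factor $h$ or $\partial h$. Both can be gauged to zero at any given point, and hence $J_3\approx0$. This gives
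\[
0\approx\dd J_3=\alpha\tr(\dd\Gamma_1\wedge\dd\Gamma_1).
\]
But the linearized curvature of a solution at a point can be any Weyl tensor, and for $D\geq4$ there are Weyl tensors with non-zero Pontryagin form. This is a contradiction.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

For linear theories with irreducible gauge symmetries, the consistent solutions of the gravitational bootstrap are the generally covariant completions written in arbitrary local variables. Only the first step has to be imposed. The freedom in superpotentials and on-shell terms amounts to a choice of variables and a choice of covariant interactions. This is the converse of the result of~\cite{Delhom}, and it applies equally to metric, vielbein and metric-affine theories. For the Fierz-Pauli action with parity-invariant second-order equations, the remaining choice is that of the Lovelock couplings.

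The results concern formal local series around Minkowski spacetime. They do not decide whether a linear theory with additional gauge symmetries has a consistent completion. They also do not cover unimodular gravity, whose gauge parameter is constrained. For reducible theories we have shown that non-covariant solutions exist, but we have not classified them. A natural question is whether all of them are of Green-Schwarz type.

\appendix

\section{A test for irreducibility}
\label{app:irr}

\begin{proof}[Proof of Lemma~\ref{lem:irr}]
We may work over $\mathbb C$. Suppose that the columns of $G$ are a basis. Then $G(p)$ is injective with image $\ker\cD(p)$ for generic $p$. If an irreducible polynomial $q$ divided all maximal minors of $G$, the columns would be dependent modulo $q$. We would have $Gf=qv$ with $f$ and $v$ polynomial and $f$ not divisible by $q$. Then $\cD v=0$, so $v=Gf'$ and $f=qf'$, a contradiction. The set where $G(p)$ fails to be injective thus has codimension at least 2. It is invariant under the complex Lorentz group, whose orbits other than the origin have codimension 1. So it contains at most the origin.

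Conversely, assume the conditions on $G(p)$ and let $v$ be polynomial with $\cD v=0$. Then $v=Gf$ for a unique rational $f$. By injectivity, $f$ is regular away from the origin, and hence it is polynomial.
\end{proof}

\section{Homological properties}
\label{app:hom}

We use elementary facts about $\Tor$ and the projective dimension $\pd$ over $\cR$, which can be found in~\cite{Weibel}. We regard $\RR$ as a module with $\partial_\mu=0$, so that taking the quotient by total derivatives is the functor $\RR\otimes_\cR-$. Parts (i) and (ii) of Lemma~\ref{lem:vanish} restate standard properties of local functionals~\cite{Report}.

\subsection{Vanishing of the homology}

\begin{proof}[Proof of Lemma~\ref{lem:vanish}]
For any module $N$, the module $\cR\otimes N$ is free, with basis $1\otimes n_i$ for an $\RR$-basis $n_i$ of $N$. This is integration by parts. Consequently $P\otimes N$ is projective whenever $P$ is. Tensoring a projective resolution with $N$, we get
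\begin{equation}
\pd(P\otimes N)\leq\pd P\qquad\text{for all modules }P,N .
\label{eq:pd1}
\end{equation}

Let $Y_0$, $Y_1$ and $Y_2$ be the free modules spanned by the derivatives of $Q$, $Q^*$ and $C^*$. Since $\cD$ is formally self-adjoint, irreducibility says that
\begin{equation}
0\longrightarrow Y_2\xrightarrow{\ \delta_0\ }Y_1\xrightarrow{\ \delta_0\ }Y_0\longrightarrow M\longrightarrow0
\label{eq:res}
\end{equation}
is exact, where $M$ is the module of linear local functions on shell. Thus $\pd M\leq2$. The complex $\cA^d_\bullet$ is the graded symmetric power of $Y_\bullet$, a direct summand of $Y_\bullet^{\otimes d}$. For $d\geq1$, the K\"unneth formula shows that it is a projective resolution of the graded symmetric power $\Sym^dM$. Therefore
\begin{equation}
H^d_k[N]=\Tor^\cR_k(\RR,\Sym^dM\otimes N).
\label{eq:tor}
\end{equation}

(i) Tensoring a short exact sequence with $\cA^d_k$ gives a short exact sequence of projective modules. It splits, so it stays exact modulo total derivatives.

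(ii) The module $\wedge^r\cC$ is a summand of the free module $\cC^{\otimes r}$. So $\Sym^dM\otimes\wedge^r\cC$ is projective and \eqref{eq:tor} vanishes. The length of~\eqref{eq:res} plays no role here, so the same argument applies to a reducible theory with its longer resolution.

(iii) Tensor~\eqref{eq:seq} with a module $P$. The middle term is free, and the last has projective dimension at most $\pd P$ by~\eqref{eq:pd1}. Hence
\begin{equation}
\pd(\cX\otimes P)\leq\max(\pd P-1,\,0).
\label{eq:pd2}
\end{equation}
Each factor of $\cX$ thus lowers the bound on the projective dimension by one. Since $\pd M\leq2$, the module $\cX\otimes\cX\otimes M$ is projective. For $r\geq2$ and $d\geq1$, the module $\cX^{\otimes r}\otimes M^{\otimes d}$ is then projective too. So is its summand $\Sym^dM\otimes\wedge^r\cX$, and \eqref{eq:tor} vanishes.

(iv) For $d\geq2$, $\Sym^dM\otimes N$ is a summand of $M\otimes P$, where $P=M^{\otimes(d-1)}\otimes N$ has $\pd P\leq2$. Computing with~\eqref{eq:res} and integrating by parts, we identify $\Tor_2(\RR,M\otimes P)$ with the space of vectors $f^\alpha\in P$ that satisfy $G(\partial)f=0$. By Cramer's rule, every maximal minor of $G$ annihilates such an $f$. By Lemma~\ref{lem:irr} and the Nullstellensatz, all derivatives of $f$ of sufficiently high order vanish.

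If $f\neq0$, a non-zero derivative of maximal order gives an element $y\neq0$ of $P$ with $\partial_\mu y=0$ for all $\mu$. The Koszul resolution of $\RR$ identifies the space of such elements with $\Tor_D(\RR,P)$. This vanishes because $\pd P\leq2<D$. Hence $f=0$.
\end{proof}

\subsection{A functional identity}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We first show that, for $k,r\geq1$, every $\gamma$-closed $z\in\cF_k^d[\wedge^r\cX]$ is $\gamma$-exact. The linear map $\gamma:Y_0\to\cX$ is onto. Choose a vector-space complement of its kernel. On local functions with coefficients in $\wedge^\bullet\cX$, $\gamma$ is then the de Rham differential in the variables of this complement, with the other fields and the antifields as parameters. By the polynomial Poincar\'e lemma, a closed local function with $r\geq1$ is exact.

For functionals, we may assume that $z$ is homogeneous of degree $l\geq1$ in the antifields $Z^*=(Q^*,C^*)$. Euler's identity gives
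\begin{equation}
z=\frac1l\int Z^*\,\frac{\delta z}{\delta Z^*}.
\end{equation}
The variational derivatives are local functions with coefficients in $\wedge^r\cX$. They are $\gamma$-closed, because $\delta/\delta Z^*$ commutes with $\gamma$ up to sign. They are therefore exact, and so is $z$, since $\gamma Z^*=0$.

We now prove the lemma by induction on $d$, for all $k,r\geq1$ at once. If $d=1$, then $a$ contains one antifield and no field. So $\gamma a=0$, and $a$ is $\gamma$-exact.

Let $d\geq2$. The element $\gamma a\in\cF_k^{d-1}[\wedge^{r+1}\cX]$ is $\delta_0$-closed, and $r+1\geq2$. Lemma~\ref{lem:vanish}(iii) gives
\[
\gamma a=\delta_0a',\qquad a'\in\cF_{k+1}^{d-1}[\wedge^{r+1}\cX].
\]
Moreover $\delta_0\gamma a'=-\gamma^2a=0$. By induction, $a'=\gamma b'+\delta_0c'$. Then $\gamma a=\delta_0\gamma b'=-\gamma\delta_0b'$, so $a+\delta_0b'$ is $\gamma$-closed. By the first part of the proof it equals some $\gamma b$. The lemma follows with $c=-b'$.
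\end{proof}

\end{document}
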